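# RAC Drawings of Graphs with Low Degeneracy or Low Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a RAC drawing, edges are polylines that cross only at right angles. Three bends per edge suffice for every graph, and a series of papers has asked how sparse a graph must be for fewer bends to suffice. We answer this question completely when sparsity is measured by degeneracy. Every 5-degenerate graph has a 2-bend RAC drawing, computable in linear time on a grid of quadratic size, while some 6-degenerate graph has none. With one bend, already some 2-degenerate graph has no RAC drawing.

We also prove that almost no 12-regular graph is 2-bend RAC. Hence the largest maximum degree that guarantees a 2-bend RAC drawing, known to be at least 8, is at most 11. The negative results allow arbitrary slopes and real coordinates.

## 1 Introduction

Crossings are unavoidable in drawings of non-planar graphs, but experiments indicate that they do little harm when their angles are large [9]. This motivates the *right-angle-crossing* (RAC) drawings of Didimo, Eades and Liotta [7], who showed that every graph has one with three bends per edge. With two bends, only sparse graphs can be drawn. Tóth [15] proved an upper bound of $20n-24$ edges, and Kaufmann et al. [11] proved $10n-19$ for non-homotopic drawings. There are 2-bend RAC graphs with $10n-46$ edges [3].

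The converse direction is less well understood.

**Question 1.** *Which sparsity conditions guarantee that a graph has a RAC drawing with at most $b$ bends per edge?*

Work on this question has concentrated on maximum degree. Degree 3 suffices for one bend and degree 6 for two [4]. Angelini, Bekos, Katheder, Kaufmann and Pfister [2] extended these results to degree-4 graphs and to 7-edge-colorable degree-7 graphs, respectively, and asked how much further one can go. With Ueckerdt, they later reached degree 8 for two bends [3]. The published obstructions for two bends that we know of come from edge density. They exclude degree 39 through $K_{40}$, or degree 19 through $K_{20}$ for non-homotopic drawings.

**Our contribution.** We settle Question 1 for degeneracy, a measure of sparsity that allows unbounded degrees (Theorems 3, 11 and 13).

| bends per edge | 0 | 1 | 2 | at least 3 |
|---|---|---|---|---|
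| largest $k$ such that all $k$-degenerate graphs can be drawn | 1 | **1** | **5** | unbounded [7] |

For maximum degree, we show that a random 12-regular graph is not 2-bend RAC, even after deleting a small linear number of edges (Theorem 5). Such a graph has only $6n$ edges, so no density bound can exclude it. We do not determine the exact degree threshold, which now lies between 8 and 11.

Several earlier ideas are used. Placing a vertex next to the median of three neighbors comes from [2]. For axis-parallel drawings, the edges are split in [3] into at most $4n$ edges that use ports and two planar graphs. We develop an approximate version of this count for arbitrary slopes, separating segments by slope as in [15]. Our counting argument is in the spirit of Barát, Matoušek and Wood [5]. Forcing a grid and then attaching many common neighbors to its vertices follows the approach of Jain, Ricci, Rollin and Schulz [10] to the geometric thickness of 2-degenerate graphs.

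## 2 Preliminaries

Graphs are finite and simple. A graph is *$k$-degenerate* if its vertices can be ordered so that each has at most $k$ earlier neighbors.

In a *$b$-bend RAC drawing*, vertices are distinct points, and each edge is a simple polyline with at most $b$ bends that avoids all other vertices. Two edges meet only at common endvertices and at crossings. A crossing is interior to one segment of each edge, and these two segments are perpendicular. Adjacent edges may cross, and two edges may cross several times. By inserting flat bends away from crossings, we assume that each edge has exactly $b+1$ segments.

The *direction* of a segment is its angle modulo $180^\circ$, and its *class* is its angle modulo $90^\circ$. A segment is *oblique* if it is neither horizontal nor vertical. A *coloring* makes one direction of each class red and the other blue, so segments of the same color never cross. In a *random coloring*, the classes that occur are colored independently and uniformly.

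The following property holds because $K_{3,3}$ is not a minor of a planar graph.

**Property 1.** *Let $T_1,T_2,T_3$ be pairwise disjoint segments or points, and let $z_1,z_2,z_3$ be points outside them. Join every $z_i$ to every $T_j$ by a polygonal curve that meets $T_1\cup T_2\cup T_3$ only in its last point. Then two curves with different starting points share a point that is not their last.*

A *$k$-grid* in a drawing consists of $k+1$ vertical and $k+1$ horizontal line segments, called *walls*, that divide a rectangle into $k\times k$ open *cells*. Each wall must be covered by at most two segments of the drawing. The *columns* and *rows* are the infinite open strips between consecutive walls. Cell $(i,j)$ lies in column $i$ and row $j$. A drawing *displays* a permutation $\sigma$ of $\{1,\dots,k\}$ if, after an isometry, it has a $k$-grid with a vertex in each cell $(i,\sigma(i))$.

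Suppose that such a drawing is extended to a larger RAC drawing. A new edge whose endvertices avoid the walls can meet a wall only by crossing it perpendicularly. Its segments therefore have the following property.

**Property 2.** *An oblique segment with an endpoint in a cell stays in that cell. If a chain of two segments joins cells in different rows and different columns, then one segment is horizontal and the other is vertical.*

We use two classical theorems.

**Theorem 1** (Lipton and Tarjan [12]). *Let a planar graph have $N$ vertices with nonnegative weights of sum at most 1. For $0<\delta\le1$, one can remove $O(\sqrt{N/\delta})$ vertices so that each remaining component has weight at most $\delta$.*

**Theorem 2** (Marcus and Tardos [13]). *For each permutation $\pi$ there is a constant $c_\pi$ such that any set of more than $c_\pi t$ positions in a $t\times t$ array contains positions, in distinct rows and columns, that are ordered as $\pi$.*

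## 3 2-Bend RAC Drawings of 5-Degenerate Graphs

In this section we prove our positive result.

**Theorem 3.** *Every 5-degenerate graph on $n$ vertices has a 2-bend RAC drawing on an $8n\times8n$ grid. It can be computed in $O(n)$ time.*

Each vertex will use its four axis directions for four of its edges. The remaining edges form a forest that grows upward, which allows us to draw it without using these directions.

**The two orders.** Fix a degeneracy order, and orient each edge from its later to its earlier endvertex. We build a bottom-to-top order $\prec_y$ by inserting the vertices in degeneracy order. Each vertex goes immediately below its highest out-neighbor, or anywhere if it has none.

Every vertex $v$ now has at most one out-neighbor above it and at most four below it. The edge to the upper one is the *N-edge* of $v$. If there are four lower ones, the edge to the highest of them is the *S-edge* of $v$. The remaining lower out-neighbors, at most three, are the *supports* of $v$.

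We build a left-to-right order $\prec_x$ by inserting the vertices in the order $\prec_y$. A vertex without supports is appended. Otherwise, choose a support $p$ of $v$ such that at most one support precedes $p$ in $\prec_x$ and at most one follows it. Call $p$ the *parent* of $v$, and insert $v$ immediately after $p$. The edge $(v,p)$ is the *P-edge* of $v$. The edges to the preceding and the following support are its *W-edge* and its *E-edge*.

**Lemma 4.** *The descendants of each vertex $q$, including $q$, form an interval of $\prec_x$ that starts at $q$.*

*Proof.* Inserting a child immediately after $p$ extends the intervals that contain $p$ and splits no other interval. ∎

**Computing the coordinates.** A vertex $v$ of indegree $d$ is placed at an integer point $(X_v,Y_v)$. It *owns* the grid columns $X_v-2,\dots,X_v+d$ and the grid rows $Y_v-d-1,\dots,Y_v+1$. The blocks of columns are disjoint and are arranged by $\prec_x$. The blocks of rows are disjoint and are arranged by $\prec_y$. The $i$-th incoming edge $(u,v)$ of $v$ has the following bends, listed from $u$ to $v$:

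- an E- or W-edge bends at $(X_v+i,\,Y_u)$ and $(X_v+i,\,Y_v+1)$;
- an N- or S-edge bends at $(X_u,\,Y_v-1-i)$ and $(X_v\pm1,\,Y_v-1-i)$, with the sign of $X_u-X_v$;
- a P-edge bends at $(X_u-2,\,Y_u-1)$ and $(X_u-2,\,Y_v+1)$.

Each grid line carries at most one segment, except that two segments may leave a vertex in opposite directions. Rows $Y_v\pm1$ and column $X_v-1$ carry none, and the columns $X_v+i$ are used only above $v$. Oblique segments have no interior grid points. Hence no edge passes through a vertex or through a bend of another edge.

It remains to show that no oblique segment is crossed. Each one is incident to a vertex $v$ and lies in the block of rows of $v$. The oblique segments at $v$ leave it along distinct rays. So we only need to consider crossings with horizontal and vertical segments. There are three cases.

1. *The segment ends at $(X_v\pm1,Y_v-1-i)$.* It crosses no grid column. The horizontal segments in the rows that it crosses stay outside the strip $|x-X_v|<1$.

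2. *The segment ends at $(X_v-2,Y_v-1)$.* The only grid line that it crosses is the empty column $X_v-1$.

3. *The segment ends in row $Y_v+1$.* It crosses no grid row. By Lemma 4, each column that it crosses is a column $X_v+i$ owned by $v$, or is owned by a proper descendant $w$ of $v$. We claim that no vertical segment in these columns reaches below $Y_v+1$. This is clear for incoming E- and W-edges and for the N-edge of $w$. The vertical segment of the P-edge of $w$ ends one row above the parent of $w$, which is $v$ or is higher than $v$. The vertical segment of the S-edge of $w$ ends in a row owned by a vertex higher than that parent. This proves the claim.

Thus the drawing is RAC. With $m\le5n$ edges, it uses $m+3n\le8n$ rows and as many columns. A degeneracy order can be found in linear time. Building the two orders takes $O(n)$ insertions and comparisons, each of which needs constant time [8]. This proves Theorem 3. ∎

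## 4 2-Bend RAC Drawings of Degree-12 Graphs

We write *a.a.s.* for "with probability tending to 1 as $n\to\infty$".

**Theorem 5.** *There is an $\varepsilon>0$ such that a uniformly random 12-regular graph on $n$ vertices a.a.s. has no 2-bend RAC subgraph with at least $(6-\varepsilon)n$ edges. In particular, not all degree-12 graphs are 2-bend RAC.*

We show that in a drawing of such a subgraph, almost every vertex is the center of a cross of four segments. The leftmost crosses then span too many edges. The intermediate lemmas will be used again in Section 5.

### 4.1 Arms and targets

Let $\Sigma$ be a set of $N$ segments of a 2-bend RAC drawing. Only crossings within $\Sigma$ are counted.

**Lemma 6.** *For all $\varepsilon>0$, $r_0\in\mathbb N$ and $f:\mathbb N\to\mathbb N$ there is an $r_1$, independent of $\Sigma$, with the following property. Any set of at most $r_0$ segments of $\Sigma$ extends to a set $R\subseteq\Sigma$ such that, for some $r\in[r_0,r_1]$, we have $|R|\le r$ and at most $\varepsilon N$ segments have more than $N/f(r)$ crossings but cross no member of $R$.*

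*Proof.* Start with the given set and $r=r_0$. While the conclusion fails, add $f(r)$ independent uniformly random segments to $R$, and replace $r$ by $r+f(r)$. Each offending segment is crossed by a new member with probability at least $1-1/e$. So some choice increases the number of segments that cross $R$ by at least $\varepsilon N/2$. This can happen at most $2/\varepsilon$ times. ∎

Fix such $R$ and $r$. A segment of $\Sigma$ is *long* if it crosses a member of $R$. It is *short* if it is not long and has at most $N/f(r)$ crossings. An edge is *clean* if each of its segments lies in $\Sigma\setminus R$ and is long or short. At most $\varepsilon N+r$ edges with all their segments in $\Sigma$ are not clean.

On each member of $R$, we cover the crossings by disjoint closed subsegments or points of its relative interior, called *pieces*. The choice of pieces will depend on the application. Let $P$ be their total number.

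An *arm* at a vertex $v$ is the part of a clean edge from its endvertex $v$ to its first crossing with $R$. Its *target* is the piece containing that crossing. Its direction is that of its last segment. An arm is *straight* if it lies in the first segment of the edge. Distinct straight arms at $v$ have distinct targets, since there is only one perpendicular from a point to a line.

A vertex is *branching* if it has three arms with distinct targets and pairwise non-perpendicular directions. At a non-branching vertex, in any coloring, the arms of each color therefore have at most two targets.

**Lemma 7.** *At most $P^3(48N/f(r)+2)$ vertices are branching.*

*Proof.* Choose three witnessing arms at each branching vertex. Let $Z$ be the set of those vertices whose chosen arms have three given targets. These targets lie on pairwise non-perpendicular members of $R$, so they are disjoint. For the same reason, the last segments of the chosen arms do not cross each other.

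Say that two vertices of $Z$ *conflict* if a short segment used by one crosses a segment used by the other. Each vertex uses at most six short segments, and each segment is used by at most two vertices. So the conflict graph has average degree at most $24N/f(r)$. By Property 1, it has no independent set of size three. Turán's bound gives $|Z|\le2(24N/f(r)+1)$. ∎

### 4.2 Random graphs

Let $G_n$ be a random graph on $\{1,\dots,n\}$ with maximum degree at most 12. We call it *spread* if there is a constant $K\ge1$ such that any $k\ge1$ given vertex pairs are all edges with probability at most $(K/n)^k$. For each set $A$ of pairs, a union bound then gives
$$\Pr\bigl[\,|E(G_n)\cap A|\ge k\,\bigr]\le\Bigl(\frac{eK|A|}{kn}\Bigr)^k. \tag{1}$$

The random 12-regular graph is spread. Indeed, in the configuration model [6], $k\le6n$ given pairs are all edges with probability at most
$$\frac{144^k}{(12n-1)(12n-3)\cdots(12n-2k+1)}\le\Bigl(\frac{24e}{n}\Bigr)^k.$$
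That model is simple with probability bounded away from zero, and is uniform when conditioned on being simple.

**Lemma 8.** *Let $G_n$ be spread and let $\varepsilon>0$. There are $\delta,\eta>0$ such that a.a.s.:*

1. *every set $S$ of at most $\delta n$ vertices spans at most $(1+\varepsilon/2)|S|$ edges;*
2. *every subgraph $F$ that has a drawing with at most $\eta n^2$ crossings has at most $|V(F)|+\varepsilon n$ edges.*

*Proof.* Put $\alpha=\varepsilon/2$. By (1), the first statement fails with probability at most
$$\sum_{1\le s\le\delta n}\Bigl[\frac{en}{s}\Bigl(\frac{eKs}{n}\Bigr)^{1+\alpha}\Bigr]^s,$$
which is $o(1)$ for small $\delta$.

For the second statement, planarize the drawing. Give weight $1/n$ to the vertices of $F$ and weight 0 to the crossings. Theorem 1 removes $O(\sqrt{(n+\eta n^2)/\delta})$ nodes, each lying on at most 12 edges. For small $\eta$ and large $n$, this affects at most $\alpha n$ edges. The other edges form components with at most $\delta n$ vertices, to which the first statement applies. ∎

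### 4.3 The structure of a drawing with almost $6n$ edges

Let $G_n$ be spread, and let $\varepsilon>0$ be smaller than a suitable absolute constant. We use *few* to mean at most $C\varepsilon n$ for all large $n$, where $C$ is an absolute constant. Assume that the conclusions of Lemma 8 hold.

Consider a 2-bend RAC drawing of a spanning subgraph of $G_n$ with at least $(6-\varepsilon)n$ edges. Let $\Sigma$ be the set of its $N\le18n$ segments.

For each $r$, fix a large integer $t=t(r)$. We will impose finitely many lower bounds on $t$, none depending on $n$ or on the drawing. Then choose
$$f(r)\ge\max\{48(rt)^3/\varepsilon,\ 324/\eta\}.$$
Apply Lemma 6 to the empty set, with $r_0=\lceil1/\varepsilon\rceil$. The resulting values of $r$ and $t$ are bounded independently of $n$. At most $N^2/f(r)\le\eta n^2$ crossings involve a short segment.

At most $r$ directions $\theta$ are perpendicular to a member of $R$. For each of them, let $V_\theta$ be the set of vertices with a straight arm of direction $\theta$. A line of direction $\theta$ contains at most $r$ vertices of $V_\theta$, because their arms end at distinct crossings of this line with $R$. So, for large $n$, there are $t-1$ lines of direction $\theta$, avoiding all vertices and bends, that cut the plane into $t$ *$\theta$-strips* with at most $2n/t$ vertices of $V_\theta$ each.

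On each member of $R$, take one piece for every perpendicular strip in which it has crossings. Then $P\le rt$, and arms with the same target have the same direction and end in the same strip. By Lemma 7, few vertices are branching.

Consider a non-branching vertex with four straight arms. The perpendicularity graph on these arms is bipartite and has no independent triple, so it has a perfect matching. If the two matched pairs have the same class, we call the vertex a *cross*. Otherwise we call it a *hinge*.

**Lemma 9.** *All but few vertices are crosses or hinges. After discarding few edges, the remaining edges, called* regular, *satisfy the following.*

1. *Their endvertices are crosses or hinges.*
2. *Each has a long middle segment. Either exactly one end segment is long and it is perpendicular to the middle segment (*type 1*), or both end segments are short (*type 2*).*
3. *If the middle segment has direction $\theta$ and the end segment at $v$ is short, then $v\in V_\theta$, and $v$ lies in the $\theta$-strip of the middle segment.*
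4. *In every coloring and for each color, the number of type-2 edges whose middle segment has that color is at least $n$ minus few.*

*Proof.* Discard the few edges that are not clean or have a branching endvertex. Fix a coloring. For each remaining edge $e$, put
$$w(e)=\#\{\text{long end segments of }e\}+\#\{\text{colors absent from the long segments of }e\}.$$
Then $w(e)\ge1$. Equality holds exactly when the middle segment is long and either no end segment is long, or exactly one is long and it has the other color.

Over all remaining edges, the first term sums to at most $4n$. Among the edges without a long red segment, every crossing involves a short segment. By Lemma 8, there are at most $n+\varepsilon n$ such edges. The same holds for blue. Hence
$$\sum_e w(e)\le4n+(n+\varepsilon n)+(n+\varepsilon n). \tag{2}$$

The number of remaining edges is at least $6n$ minus few. So, in every coloring, few edges have $w(e)\ge2$. An edge that violates item 2 has $w(e)\ge2$ with probability at least $1/2$ in a random coloring. Thus there are few such edges, and we discard them.

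Moreover, each of the three bounds in (2) is attained up to few. The first shows that all but few vertices are crosses or hinges. We discard the edges at the other vertices, which gives item 1. The other two bounds give item 4.

For item 3, note that the arm at $v$ along the edge ends on the middle segment. The vertex $v$ has two straight arms of the same color as this arm. Since $v$ is not branching, one of them has the same target. ∎

The *address* of a cross or hinge $v$ is the set of $\theta$-strips containing $v$, where $\theta$ ranges over the directions of its straight arms. Crosses have at most $rt^2$ possible addresses. We show next that most hinges have far fewer.

Define a graph $J$ on the pieces. Join two pieces if they are the targets of two non-perpendicular straight arms of one hinge. For each fixed pair of directions, these arms give a crossing-free drawing of the corresponding edges. So $J$ has at most $3r^2P\le3r^3t$ edges, and at most $6t/r$ pieces have degree above $r^4$. At most $12n/r$ hinges, hence few, have a straight arm ending in such a piece. We give the empty address to these hinges, and to all vertices that are neither crosses nor hinges.

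The four targets of any other hinge form a 4-cycle in $J$ and determine its address. These hinges therefore have at most $rt\cdot r^{12}\le t^{3/2}$ addresses in total.

**Lemma 10.** *A.a.s. the following holds for every subgraph and drawing as above. Every set of vertices with at most $t^{3/2}$ distinct addresses has few elements. In particular, all but few vertices are crosses.*

*Proof.* Let $A$ be the set of vertex pairs whose addresses share a strip. An address has at most four strips, and a strip occurs in the addresses of at most $2n/t$ vertices. So $|A|\le4n^2/t$. By items 3 and 4 of Lemma 9, $A$ contains at least $(2-C_1\varepsilon)n\ge n$ edges, where $C_1$ is an absolute constant.

Put $\gamma=2(C_1+2)\varepsilon$, and suppose that some set $U$ of at least $\gamma n$ vertices has at most $t^{3/2}$ addresses. Number the strips. The addresses then form an abstract map from $\{1,\dots,n\}$ to the subsets of $\{1,\dots,rt\}$. This map determines $A$. It takes at most $3rt^2$ values in total and at most $t^{3/2}$ values on $U$.

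There are $O(1)$ choices for these two sets of values and at most $2^n$ choices for $U$. So the number of such maps is at most
$$O(1)\cdot(6r)^n\,t^{(2-\gamma/2)n}.$$
For each fixed map with $|A|\le4n^2/t$, inequality (1) bounds the probability that $A$ contains so many edges by
$$(4eK)^{2n}\,t^{-(2-C_1\varepsilon)n}.$$
If $t^\varepsilon\ge6r(4eK)^2$, the product of these two quantities is $O(t^{-\varepsilon n})$. Summing over the boundedly many values of $r$ proves the first statement. The second follows by applying the first to the hinges with nonempty address. ∎

### 4.4 The leftmost crosses

*Proof of Theorem 5.* By Lemma 8, there is a $\delta_0>0$ such that a.a.s. every set $S$ of at most $\delta_0n$ vertices spans at most $\frac32|S|$ edges. Choose $\varepsilon$ sufficiently small compared with $\delta_0$, and require $t\ge4/\delta_0$. Suppose that a drawing as in Section 4.3 exists.

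By Lemma 10, we may also discard the regular edges incident to hinges. By Lemma 9, both endvertices of every regular edge are then crosses in the class of its middle segment. Since there are more than $\frac32n$ regular edges, some class has more than $\delta_0n$ crosses. Rotate the drawing so that this class is axis-parallel.

Collect the crosses of this class from the vertical strips, strip by strip from left to right, until at least $\delta_0n/2$ have been collected. The resulting set $S$ satisfies $\delta_0n/2\le|S|\le\delta_0n$. We count the edges of each type inside $S$.

For all but few $v\in S$, the leftward arm at $v$ lies on a regular edge, which must have type 1. Its middle segment is vertical and lies to the left of $v$. By item 3 of Lemma 9, its other endvertex is in $S$. A type-1 edge contains only one straight arm, so these edges are distinct.

Now choose a coloring in which the vertical direction is red. The number of type-2 edges with a red middle segment is at least $n$ minus few. Every crossing among them involves a short segment. By Lemma 8, at most $n-|S|+\varepsilon n$ of them avoid $S$. Each of the others has a vertical middle segment, so by item 3 both its endvertices are in $S$.

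Thus $S$ spans at least $2|S|-C\varepsilon n$ edges for an absolute constant $C$. If $\varepsilon<\delta_0/(4C)$, this exceeds $\frac32|S|$, a contradiction. ∎

## 5 2-Bend RAC Drawings of 6-Degenerate Graphs

We now show that Theorem 3 is best possible.

**Theorem 11.** *There is a 6-degenerate graph that is not 2-bend RAC.*

We first force a prescribed arrangement of vertices in a grid.

**Lemma 12.** *For every permutation $\sigma$, there is a 6-degenerate graph all of whose 2-bend RAC drawings display $\sigma$.*

*Proof.* Fix a sufficiently small absolute constant $\varepsilon$, and put $L=\lceil12/\varepsilon\rceil$. Take $L$ layers of $n/L$ vertices each. Join consecutive layers by six independent random perfect matchings, and merge parallel edges.

This graph is 6-degenerate and has maximum degree at most 12. It is spread with $K=6eL$: there are $6^k$ ways to assign $k$ given pairs to matchings, and each assignment occurs with probability at most $(eL/n)^k$. The expected number of merged edges is bounded, so a.a.s. there are at least $(6-\varepsilon)n$ edges. Fix a large outcome with this many edges for which Lemmas 8 and 10 hold, and consider any 2-bend RAC drawing of it.

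Let $k$ be the length of $\sigma$. Define $\pi$ on $\{1,\dots,2k+1\}$ by $\pi(2i-1)=2i-1$ and $\pi(2i)=2\sigma(i)$. We require $t^{1/2}\ge c_\pi r^4$.

By Lemma 10, the crosses have more than $t^{3/2}$ distinct addresses. Group the crosses by the four members of $R$ on which their straight arms end. There are at most $r^4$ groups, so one group has more than $c_\pi t$ addresses. Make its class axis-parallel. Its addresses are then positions in a $t\times t$ array, so by Theorem 2 it contains $2k+1$ crosses ordered as $\pi$.

The lines supporting the four members of $R$ bound a rectangle. All crosses of the group lie in this rectangle, and their straight arms reach its four sides. Hence the arms of the odd-numbered crosses contain the walls of a $k$-grid. The even-numbered crosses lie in its cells $(i,\sigma(i))$. ∎

*Proof of Theorem 11.* Take the graph of Lemma 12 for
$$\sigma=(1,3,5,2,4,6).$$
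For each set of six of its vertices, add $M$ new vertices adjacent to exactly those six, where $M$ is sufficiently large. The result is 6-degenerate. Suppose that it has a 2-bend RAC drawing.

The drawing of the original graph displays $\sigma$. Call the six displayed vertices *hubs*, and call the $M$ vertices added for them *twins*. Ignore the at most 24 twins that have an edge with an axis-parallel segment at a hub. For every other twin, the last bend of each edge lies in the cell of its hub, by Property 2.

**Many twins lie inside the grid.** Let $\Sigma$ consist of the segments of the edges at the twins and the at most 28 segments covering the walls. Apply Lemma 6 to the latter segments, with $\varepsilon=1/100$, $r_0=28$ and $f(r)=4800(15r)^3$.

The seven lines supporting the vertical walls cut each horizontal member of $R$ into at most 15 open intervals and points. Cut the vertical members likewise along the lines supporting the horizontal walls, and leave the other members uncut. In each part, take the convex hull of the crossings as a piece. Then $P\le15r$.

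By Lemma 7, at most $|\Sigma|/50+O(1)\le0.36M+O(1)$ twins are branching or have an edge that is not clean. So at least $M/2$ twins have neither defect. Let $z$ be one of them, and suppose that it lies outside the rectangle of the grid.

Each of the six edges at $z$ crosses a wall and so contains an arm at $z$. If this arm is not straight, the middle segment runs from outside the rectangle into the cell of the hub. It is therefore vertical and in the column of the hub, or horizontal and in its row, and the arm ends on it. It follows that the non-straight arms have distinct targets. So do the straight arms.

There are at most four targets in total. Hence at least two non-straight arms share their targets with straight arms. Each such coincidence places $z$ in the column or the row of the corresponding hub. Distinct hubs have distinct columns and distinct rows, so $z$ lies in both a column and a row. This contradicts the assumption that $z$ is outside the rectangle.

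**The edges of a twin inside the grid.** Let $z$ be a twin in a cell, and consider a hub in a different row and a different column. By Property 2, the edge from $z$ to this hub starts with a vertical segment ending in the row of the hub, or with a horizontal segment ending in its column.

At most four edges at $z$ can start in this way. So there is a hub $b$ in the column of $z$ and a different hub $b'$ in its row. The edges to the other four hubs use all four axis directions at $z$. Denote these hubs by $a_N,a_S,a_E,a_W$ accordingly. The edge $zb$ must then consist of an oblique segment in the cell of $z$, a vertical segment, and an oblique segment in the cell of $b$.

Fix a coloring. For large $M$, there are three twins that lie in the same cell and have the same $a_N,a_S,a_E,a_W$, whose first segments toward $b$ have one color, and whose first segments toward $b'$ have one color.

Suppose that the row of $b$ lies between those of $a_S$ and $a_N$. Let $T_1$ be the wall just below the row of $a_N$, let $T_2$ be the wall just above the row of $a_S$, and let $T_3=\{b\}$. The three twins reach $T_1$ and $T_2$ vertically, and they reach $T_3$ along their edges. None of these curves cross: there are no horizontal segments, the oblique segments in the cell of the twins have one color, and those in the cell of $b$ share the endpoint $b$. This contradicts Property 1.

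The row of $b'$ does lie between those of $a_S$ and $a_N$. Hence it is neither row 1 nor row 6, and the rows of $b$ and $b'$ differ by at least two. Symmetrically, the column of $b$ is neither column 1 nor column 6, and the columns of $b$ and $b'$ differ by at least two.

Therefore $b$ and $b'$ occupy two of the cells
$$(2,3),\quad(3,5),\quad(4,2),\quad(5,4).$$
Any two of these cells lie in consecutive rows or in consecutive columns, a contradiction. ∎

## 6 1-Bend RAC Drawings of 2-Degenerate Graphs

Forests are planar, so the following theorem completes the table in the introduction.

**Theorem 13.** *There is a 2-degenerate graph that is not 1-bend RAC.*

Let $H_h$ be obtained from $K_h$ by subdividing each edge once.

**Lemma 14.** *For every permutation $\sigma$ and all large $h$, every 1-bend RAC drawing of $H_h$ displays $\sigma$.*

*Proof.* Each edge of $K_h$ is drawn as a path with two *outer* segments at the original vertices and two *inner* segments at the subdivision vertex. A segment crosses at most one outer segment at each original vertex. So $O(h^3)$ crossings involve outer segments.

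Call a segment *heavy* if it has at least $ch^2$ crossings, where $c>0$ is a small absolute constant. Call a path *good* if its inner segments are heavy and perpendicular to each other. We claim that at least half of the paths are good.

In a random coloring, a path that is not good has no heavy red inner segment with probability at least $1/4$. If the claim fails, some coloring therefore gives at least $\frac18\binom h2$ paths without a heavy red inner segment. These have at most $ch^4+O(h^3)$ crossings among them. The crossing lemma [1] states that $m\ge4h$ edges on $h$ vertices force $\Omega(m^3/h^2)$ crossings. For small $c$ this is a contradiction, which proves the claim.

Two random segments cross the two inner segments of a given good path with probability at least $(c/2)^2$. So there are segments $s,s'$ that do this for $\Omega(h^2)$ good paths. We discard the $O(h)$ paths with an outer segment in the class of $s$, keep a constant fraction of the rest, and apply an isometry. We may then assume the following.

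- Each subdivision vertex has a downward segment crossing the horizontal segment $s$, and a leftward segment crossing the vertical segment $s'$.
- All outer segments are oblique. Those following the downward segments have one color, and so do those following the leftward segments.

Consider the parts of the paths that lead from $s$ down to the original vertices. They all leave $s$ on the same side, do not meet it again, and do not cross each other. List their endvertices in the order along $s$. By the Jordan curve theorem, this list has no subsequence $a,b,a,b$ with $a\ne b$. By the Davenport–Schinzel bound [14], it has at most $2h-1$ maximal constant runs. The same holds along $s'$.

Each path is determined by its pair of runs. So the paths occupy $\Omega(h^2)$ positions of a $2h\times2h$ array. By Theorem 2, the subdivision vertices contain any fixed pattern once $h$ is large.

Let $k$ be the length of $\sigma$. Choose a pattern consisting of a copy of $\sigma$ and two further groups of $k+1$ points. The first group lies above all other points, and its $x$-coordinates separate and enclose those of the copy. The second lies to the right of all other points, and its $y$-coordinates separate and enclose those of the copy. The downward segments of the first group and the leftward segments of the second contain the required grid. ∎

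*Proof of Theorem 13.* Start with $H_h$ from Lemma 14 for $\sigma=(1,5,3,4,2,6)$. In each of two rounds, add 30 new common neighbors for every pair of existing vertices. The result is 2-degenerate. Suppose that it has a 1-bend RAC drawing, and fix a grid displaying $\sigma$ in the drawing of $H_h$.

Let $p,q$ be a pair that received common neighbors and that lies in cells with different rows and different columns. At least 22 of these neighbors have oblique segments at both $p$ and $q$. By Property 2, each of them has one horizontal and one vertical segment. So one of two alternatives holds for at least 11 of them. Either the edge from $p$ continues vertically to the row of $q$, or it continues horizontally to the column of $q$. We say that $p$ *sees* $q$ vertically or horizontally, respectively.

Apply this first to the displayed vertices $w,w'$ in the cells $(3,3)$ and $(4,4)$. We obtain five of their first-round common neighbors in one cell, which is $(3,4)$ or $(4,3)$.

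By the second round, each of these five vertices $z$ sees the displayed vertices in the cells $(1,1)$, $(2,5)$, $(5,2)$ and $(6,6)$. One of these lies in each quadrant around $z$. If $z$ does not see both an upper and a lower one vertically, then it sees both a left and a right one horizontally. By symmetry, assume that three of the five, $z_1,z_2,z_3$, each see an upper and a lower one vertically.

For each $z_i$, choose one of the corresponding edges going up and one going down, so that the six oblique segments at the $z_i$ are pairwise non-perpendicular. This is possible because each earlier choice excludes at most two of the 11 candidates.

Let $T_1$ be the wall between rows 4 and 5, and let $T_2$ be the wall between rows 2 and 3. Let $T_3$ be the one of $w,w'$ that lies in the column of the $z_i$. The chosen edges lead from every $z_i$ to $T_1$ and to $T_2$. The edge from $z_i$ to $T_3$ consists of a vertical segment and an oblique segment in the cell of $T_3$. No two of these nine curves cross, contradicting Property 1. ∎

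## 7 Conclusions and Open Problems

For every number of bends, we determined the largest degeneracy that guarantees a RAC drawing. We also confined the degree threshold for two bends to the values 8, 9, 10 and 11. The following questions remain.

- Is every degree-11 graph 2-bend RAC? Our obstruction needs nearly $6n$ edges, so it does not apply. Even degree 9 is undecided.
- Is every degree-5 graph 1-bend RAC [2]? The graph of Theorem 13 has large maximum degree.
- Is every graph of arboricity 4, or even 5, 2-bend RAC? Theorem 11 rules out arboricity 6.
- Our counterexamples are very large, and those for two bends are probabilistic. Are there small explicit ones?
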